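# The optimal number of passes in ciphers with chaotic ciphertext feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Many chaos-based ciphers mask a message byte by byte with ciphertext feedback, reverse it, and mask it again. The tripled-map cipher of Behnia, Akhshani, Akhavan and Mahmodi makes two such passes. We determine how many passes this design needs. For messages of $n$ symbols from a fixed alphabet, with $N$ messages in all, $\Theta(n/(1+\log(N/q)))$ passes are necessary and sufficient against $q$ chosen-ciphertext queries, for every $2\le q\le N-2$. Two passes fall to two queries. Three passes resist nonadaptive chosen plaintexts up to $N^{1/2-o(1)}$ queries, and this exponent is exact. Four passes resist adaptive chosen ciphertexts up to $N^{1/3-o(1)}$ queries. The attacks apply to every keystream generator. The security bounds hold for an ideal keystream and transfer to any pseudorandom one. Earlier bounds for iterated online ciphers are limited by the size of one block, whereas ours are exponential in the length of the whole message.

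## 1 Introduction

Chaotic maps appeal to cipher designers because sensitivity and mixing resemble Shannon's confusion and diffusion [1]. A common digital design feeds each ciphertext byte back into the map, so that a change in the message spreads to all later bytes. To reach the earlier bytes, the text is reversed and processed again. Behnia et al. [2] built such a two-pass cipher on three coupled trigonometric maps. They supported its security with histograms, correlations, entropy and pixel-change rates. These tests do not establish security, and several feedback ciphers that pass them have been broken [3,4].

Proofs exist for related structures. A pass is an online permutation [5], and the closest work is that of Andreeva et al. [6], who compose ideal online ciphers with reversal. They show that birthday security is attainable and maximal with two layers, and they go beyond it with three. Their bounds are measured in the size of one block. For byte-sized blocks they give no security that grows with the message length.

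A Feistel round on two halves is a pass with a special keystream. On $N$ messages, this gives security to about $N^{1/4}$ queries with three or four passes [7], and to about $N^{1/2}$ with five or six [8]. Security closer to $N$ is known for the Thorp shuffle, unbalanced Feistel networks and swap-or-not [9,10,11]. In those constructions a symbol can be masked using all the other symbols, while a pass sees only one side.

We keep the format of [2], including the XOR mask, the feedback, the reversal and the ciphertext length, and vary the number of passes. Four points distinguish the result.

- The two-pass cipher is insecure for every choice of maps and parameters.
- Four passes give chosen-ciphertext security exponential in the message length.
- Security up to $N^{1-\varepsilon}$ queries takes $\Theta(1/\varepsilon)$ passes. The upper bound also holds in the model of [6].
- The optimal number of passes is found, up to a constant factor, all the way to the full codebook.

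We do not prove that the tripled maps are pseudorandom. Our security theorems concern the cipher built around a generator, and assume that the generator is good.

Section 2 describes passes and their contraction property. Section 3 defines the cipher, Section 4 states the results, and Section 5 proves them. Section 6 concludes, and Appendix A derives the contraction estimate.

## 2 Tripled Chaotic Maps and Passes

The generator of [2] iterates
$$\xi_i(t+1)=\alpha_i^{-2}\tan^2\!\big(D_i\arctan\sqrt{\xi_i(t)}\big),\qquad i=1,2,3,$$
where $\alpha_3$ is constant, $\alpha_2$ depends on $\xi_3$, and $\alpha_1$ depends on $\xi_2,\xi_3$. Each mask byte is extracted from the state, and the preceding ciphertext byte perturbs the coupling. Each sweep starts from the key. Whatever arithmetic is used, the mask is therefore a function of the key and of the ciphertext already produced in that sweep.

Let $A=\{0,1\}^\ell$, $b=2^\ell$, $\Omega=A^n$ and $N=b^n$. For bytes, $b=256$. A *table* assigns a symbol of $A$ to every word of length less than $n$. The *forward pass* with table $c$ is the permutation $x\mapsto y$ given by
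$$y_j=x_j\oplus c(y_{<j}),\qquad 1\le j\le n. \tag{1}$$
Prefixes of $x$ and $y$ determine each other, so the same pass can be written
$$y_j=x_j\oplus f(x_{<j}). \tag{2}$$
A *backward pass* is the mirror image, $y_j=x_j\oplus f(x_{>j})$. Every statement below has a mirror version.

### 2.1 Invariant measure

The forward passes form a group. Each of (1) and (2) is a bijection between tables and this group. A uniformly random table, in either form, thus gives the invariant measure on the group. We call the resulting pass *uniform*.

A *row of depth $k$* consists of the words with a given prefix of length $k$. By (2), the map $x_{>k}\mapsto(\pi x)_{>k}$ on a row uses only the entries indexed by that prefix and its extensions. For a uniform forward pass $\pi$, these maps are independent uniform passes. Two facts follow.

**(R1)** Fix a suffix of length $n-k$. Each row of depth $k$ contains exactly one word whose image has this suffix. These words are independent and uniform in their rows.

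**(R2)** The images of two distinct words agree in their last $n-k$ symbols with probability $0$ or $b^{k-n}$.

### 2.2 Contraction coefficient

A *forward cylinder of height $k$* consists of the $b^k$ words with a given prefix of length $n-k$. A *backward cylinder* has a given suffix instead. For $S\subset\Omega$, the maximal cylinders of one direction that avoid $S$ partition $\Omega\setminus S$. Let $\Pi^F_S$ and $\Pi^B_S$ average a function over the cells of the forward and backward partitions, and set it to zero on $S$. Both are orthogonal projections for the norm $\|g\|^2=\sum_x g(x)^2$.

**Lemma 1.** *Let $g:\Omega\to\mathbb R$ vanish on $S$ and have sum zero. Let $\pi$ be a uniform forward pass, and put $g'=\Pi^B_{\pi S}(g\circ\pi^{-1})$.*

*(a) For every integer $0\le m\le n$,*
$$\mathbb E\|g'\|^2\le\Big(b^{-m}+\frac{mb|S|}{N}\Big)\|g\|^2 .$$

*(b) If $\varphi_a$ is the fraction of the words beginning with $a$ that lie outside $S$, then*
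$$\mathbb E\|g'\|^2\le\Big(1-\tfrac12\prod_{a\in A}\varphi_a\Big)\|g\|^2 .$$

The proof is in Appendix A.

## 3 The Encryption and Decryption Procedures

The key determines tables $c_1,\dots,c_r$. At stage $t$, the current text $M$ is encrypted by
$$C_j=M_j\oplus c_t(C_{<j}),$$
and the reversed result becomes the next text. Decryption undoes the stages in the opposite order, using $M_j=C_j\oplus c_t(C_{<j})$. Up to a final public reversal, the cipher is
$$E_r=\pi_r\circ\cdots\circ\pi_1,$$
with odd passes forward and even passes backward. The scheme of [2] has $r=2$.

An *$r$-pass cipher* may have any joint distribution of tables. The keystream is *ideal* if the passes are independent and uniform.

The length $n$ is fixed. The advantage of a computationally unbounded distinguisher is the difference between its acceptance probabilities for $E_r$ and for a uniform permutation of $\Omega$. For the ideal keystream, we denote the best advantage with $q$ queries as follows:

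- $\mathrm{ncpa}_r(q)$ for nonadaptive encryption queries;
- $\mathrm{cpa}_r(q)$ for adaptive encryption queries;
- $\mathrm{cca}_r(q)$ for adaptive queries in both directions.

None of these increases with $r$.

A query reads $rn$ table entries. If the tables are computed by a keyed function of the pass number and the prefix, each security bound below increases by at most that function's pseudorandomness advantage against $rnq$ evaluations.

## 4 Main Results

All results are proved; no experiments are reported. Put
$$d=\lceil\log_b(N/q)\rceil,\qquad \rho=(1+bd)\,q/N .$$
Let $r^*(q)$ be the least $r$ for which some $r$-pass cipher has chosen-ciphertext advantage at most $1/4$ against $q$ queries.

**Theorem 1 (number of passes).** *Fix $b$. There is a constant $C_b$ such that, for all large $n$ and all $2\le q\le N-2$,*
$$\frac{n}{4d}\le r^*(q)\le C_b\,\frac nd .$$
*If $d\ge12$, then $r^*(q)\le 12n/d+3$. The ideal keystream attains both upper bounds.*

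**Theorem 2 (ideal keystream).** *For $1\le q<N$:*

*(a) $\mathrm{ncpa}_3(q)\le 2nbq^2/N$ and $\mathrm{cca}_5(q)\le4nbq^2/N$.*

*(b) $\mathrm{cpa}_3(q)\le nbq^3/N$ and $\mathrm{cca}_4(q)\le nbq^3/N$.*

*(c) For every $r\ge1$,*
$$\mathrm{ncpa}_r(q)\le\sqrt{qN\rho^{\,r-1}/2},\qquad \mathrm{cca}_{2r-1}(q)\le\sqrt{2qN\rho^{\,r-1}} .$$

**Theorem 3 (any keystream).** *Let $n\ge2$, and consider any $r$-pass cipher.*

*(a) If $r\le2$, two chosen plaintexts give advantage at least $1-N/(b(N-1))$.*

*(b) If $r=3$ and $b\ge4$, then $2^n$ queries in both directions give advantage at least $1-2^{n-1}/(N-2^n+1)$.*

*(c) If $r\ge3$, $k\ge0$ and $(r-1)k+r+3\le n$, then $b^{n-k}$ nonadaptive plaintexts give advantage above $0.99$. In particular, for $n\ge r+3$, at most $b^4N^{1-1/(r-1)}$ plaintexts suffice.*

The *security exponent* is the supremum of those $\theta$ for which the advantage with $N^\theta$ queries tends to zero as $n\to\infty$. Table 1 collects the consequences.

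**Table 1.** Security exponents for bytes and an ideal keystream.

| Passes | Nonadaptive plaintexts | Adaptive, both directions |
|---|---|---|
| 2 | broken by two queries | broken by two queries |
| 3 | exactly $1/2$ | at most $1/8$ |
| 4 | $[1/2,\,2/3]$ | $[1/3,\,2/3]$ |
| 5 | $[3/5,\,3/4]$ | $[1/2,\,3/4]$ |
| odd $r\ge7$ | $[1-\frac2r,\,1-\frac1{r-1}]$ | $[1-\frac4{r+1},\,1-\frac1{r-1}]$ |

For example, four passes on 64-byte messages have chosen-ciphertext advantage at most $2^{-114}$ against $2^{128}$ queries.

## 5 Security Analysis

Write $(N)_q=N(N-1)\cdots(N-q+1)$. We may assume that distinguishers are deterministic and make exactly $q$ nonredundant queries. We use the coefficient-H criterion [8]. Suppose that, for all $q$-tuples $\mathbf x,\mathbf y$ of distinct words,
$$\Pr[E_r\mathbf x=\mathbf y]\ge(1-\varepsilon)/(N)_q. \tag{3}$$
Then every transcript has at least $1-\varepsilon$ times its probability under a uniform permutation, so $\mathrm{cca}_r(q)\le\varepsilon$.

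We also use the composition principle of [12], with the middle pass shared:
$$\mathrm{cca}_{2r-1}(q)\le2\,\mathrm{ncpa}_r(q). \tag{4}$$
To prove it, split the middle pass into two independent uniform passes of the same direction. Then $E_{2r-1}$ has the law of $(E'_r)^{-1}E_r$, where $E'_r$ is an independent copy of $E_r$. Let $u=1/(N)_q$ and $\mu_{\mathbf x}(\mathbf z)=\min\{\Pr[E_r\mathbf x=\mathbf z],u\}$. The total mass of $\mu_{\mathbf x}$ is at least $1-\mathrm{ncpa}_r(q)$. Since $(u-\mu_{\mathbf x})(u-\mu_{\mathbf y})\ge0$,
$$\Pr[E_{2r-1}\mathbf x=\mathbf y]\ge\sum_{\mathbf z}\mu_{\mathbf x}\mu_{\mathbf y}\ge u\sum_{\mathbf z}(\mu_{\mathbf x}+\mu_{\mathbf y}-u)\ge u\,(1-2\,\mathrm{ncpa}_r(q)).$$
Now apply (3).

### 5.1 Key space analysis

The effective key consists of the table entries that the queries read. Counting them proves Theorem 3(c).

Query all $q=b^{n-k}$ words with a fixed prefix of length $k$, and write the passes in form (2). The first pass reads at most $k+q$ entries. Any later pass reads fewer than $q$ entries indexed by words shorter than $n-k$. It reads at most $q$ entries at each of the remaining $k$ lengths.

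The hypothesis gives $n-k\ge k+6$, so $q\ge\max(k,64)$. The total number of entries read is therefore at most
$$q\,\big(1+r+(r-1)k\big)\le q(n-2).$$
Their successive values determine the answers, so at most $b^{q(n-2)}$ answer tuples are possible. The distinguisher accepts exactly these tuples. Since $(N)_q\ge(N/e)^q$, a uniform permutation is accepted with probability at most $(e/b^2)^q\le(e/4)^{64}<0.01$.

For the last assertion, take $k=\lfloor(n-r-3)/(r-1)\rfloor\ge n/(r-1)-4$. ∎

### 5.2 Statistical analysis

We prove Theorem 2(a,b) by excluding alternating cycles, a method used for Feistel-like constructions in [8,13]. Given words $v_1,\dots,v_q$ and $w_1,\dots,w_q$, let $G_j$ be the bipartite multigraph whose $i$-th edge joins
$$V_i=(v_i)_{>j}\qquad\text{to}\qquad U_i=(w_i)_{<j}.$$
Parallel edges count as a cycle.

**Lemma 2.** *If $G_1,\dots,G_n$ are forests, then a uniform backward pass followed by an independent uniform forward pass sends every $v_i$ to $w_i$ with probability exactly $N^{-q}$.*

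*Proof.* Write the backward pass in form (2) and the forward pass in form (1). The event is
$$f(V_i)\oplus c(U_i)=(v_i)_j\oplus(w_i)_j\qquad\text{for all }i,j.$$
Different $j$ use disjoint entries. In a forest with independent uniform vertex labels, the edge sums are independent and uniform, as one sees by removing leaves. Each $j$ therefore contributes $b^{-q}$. ∎

*Three passes.* Put $v_i=\pi_1x_i$ and $w_i=y_i$. A transcript has probability at least $N^{-q}\Pr_{\pi_1}[\text{all }G_j\text{ are forests}]$, and this quantity is at most $1/(N)_q$. Repeated answers create a cycle in $G_n$. Summing over transcripts bounds the advantage by the probability of a cycle when the answers are independent uniform words, independent of $\pi_1$.

Suppose first that the queries are nonadaptive. Fix $j$ and $\pi_1$, and put
$$z=b^{1-j}\,\#\{(i,i'):i\ne i',\ V_i=V_{i'}\}.$$
A cycle of length $2h$ consists of $h$ disjoint pairs with equal $V$, linked by $h$ equalities of $U$. Those equalities involve disjoint pairs of answers and have joint probability $b^{(1-j)h}$. Each cycle is listed $2h$ times, so the expected number of cycles is at most $\sum_{h\ge1}z^h/(2h)$. This is at most $z$ when $z\le1/2$. Thus a cycle has probability at most $2z$ in all cases.

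By (R2), $\mathbb Ez\le q^2b^{1-j}b^{j-n}=bq^2/N$. Summing over $j$ bounds $\mathrm{ncpa}_3$, and (4) then bounds $\mathrm{cca}_5$.

For adaptive queries, observe that every cycle contains indices with
$$i_1\ne i_2\ne i_3,\qquad V_{i_1}=V_{i_2},\qquad U_{i_2}=U_{i_3}, \tag{5}$$
where $i_1=i_3$ is allowed. The second equality has probability $b^{1-j}$. Given the transcript, the first has probability at most $b^{j-n}$. A union bound gives $\mathrm{cpa}_3(q)\le nbq^3/N$.

*Four passes.* Fix $\mathbf x,\mathbf y$, and put $v_i=\pi_1x_i$ and $w_i=\pi_4^{-1}y_i$. The two equalities in (5) are now independent, and (R2) and its mirror bound their probabilities as before. Hence
$$\Pr[E_4\mathbf x=\mathbf y]\ge N^{-q}\big(1-nbq(q-1)^2/N\big).$$
Since $(N)_q/N^q\ge1-q(q-1)/(2N)$, condition (3) holds with $\varepsilon=nbq^3/N$. ∎

### 5.3 Information entropy

We now prove Theorem 2(c). Following one message conditionally on the earlier ones is the method of [9,11], and the use of relative entropy follows [14]. The new ingredient is Lemma 1, which gives a contraction at every pass after the first.

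Fix distinct plaintexts $x_1,\dots,x_q$ and an index $i$. Write the passes in form (2), and define:

- $S_t$, the set of the first $i-1$ messages after $t$ passes;
- $\mathcal F_t$, the record of the entries these messages have read in those passes;
- $p_t$, the law of message $i$ after $t$ passes, given $\mathcal F_t$;
- $u_t$, the uniform law on $\Omega\setminus S_t$.

Put $h_t=p_t-u_t$. Let $g_t$ be $\Pi^F_{S_t}h_t$ or $\Pi^B_{S_t}h_t$, according to the direction of pass $t+1$. We claim that
$$h_{t+1}=g_t\circ\pi_{t+1}^{-1}. \tag{6}$$

Suppose that pass $t+1$ is forward, and let $C$ be a maximal forward cylinder avoiding $S_t$. Every proper prefix of its defining word is a prefix of a member of $S_t$. Those entries have been read, so $\mathcal F_{t+1}$ determines the cylinder $\pi_{t+1}C$. The entries at the defining word and its extensions are unread. They remain uniform and independent of the earlier passes, so each word of $C$ goes to a uniform word of $\pi_{t+1}C$.

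Thus $p_t$ is averaged on each cell and then transported. The same operation takes $u_t$ to $u_{t+1}$. This proves (6).

The function $g_t$ has sum zero and vanishes on $S_t$, and $\pi_{t+1}$ is independent of $(S_t,g_t)$. Lemma 1(a) with $m=d$ gives
$$\mathbb E\|g_{t+1}\|^2\le\rho\,\mathbb E\|g_t\|^2 .$$
Since $\|g_0\|\le1$ and $\|h_r\|=\|g_{r-1}\|$, we obtain $\mathbb E\|h_r\|^2\le\rho^{r-1}$.

The relative entropy of $p_r$ with respect to $u_r$ is at most their $\chi^2$ divergence, hence at most $N\|h_r\|^2$. The earlier ciphertexts are determined by $\mathcal F_r$, and they determine $u_r$. By convexity, conditioning on them alone does not increase the expected relative entropy. The chain rule and Pinsker's inequality give
$$\mathrm{ncpa}_r(q)^2\le\tfrac12\,qN\max_{\mathbf x,\,i}\mathbb E\|h_r\|^2. \tag{7}$$
Together with (4), this proves Theorem 2(c). ∎

*Remark.* An ideal online cipher, as in [6], applies an independent uniform permutation of $A$ at each prefix in place of an XOR mask. Regard that permutation as the table entry. The group property, (R1), (6) and Appendix A are then unchanged, so Theorem 2(c) holds in that model too.

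### 5.4 Differential attack

Fix $\delta\ne0$ in $A$, and let $s$ add $\delta$ to the last symbol of a word. Every forward pass commutes with $s$. Every backward pass adds a constant to the last symbol.

For $r\le2$, the last symbols of $E_rx$ and $E_r(sx)$ therefore always differ by $\delta$. For a uniform permutation this has probability $(N/b)/(N-1)$, which proves Theorem 3(a). In the byte order of [2], the difference of the last plaintext bytes reappears in the first ciphertext byte.

For Theorem 3(b) we use a yoyo game, as applied to XOR Feistel networks in [15]. The map $T=E_3^{-1}sE_3s$ costs two queries to evaluate, and
$$T=\pi_1^{-1}\beta\,\pi_1,\qquad\beta=\pi_2^{-1}s\,\pi_2s .$$
Since $s$ is itself a backward pass, $\beta$ is a backward pass, and it fixes the last symbol. If a backward pass fixes the last $k$ symbols, its square fixes the last $k+1$, because the next mask is applied twice. Hence $T^{2^{n-1}}$ is the identity. The distinguisher checks this on one word $x$.

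For a uniform permutation $E$, the involution $E^{-1}sE$ is a uniform perfect matching. Given no earlier return, the orbit of $x$ returns at step $t$ with probability $1/(N-2t+1)$. Summing over $t\le2^{n-1}$ proves the bound. ∎

### 5.5 Number of passes

We assemble the proof of Theorem 1.

*Lower bound.* Theorem 3(a) gives advantage at least $1/3$, so $r^*(q)\ge3$. Since $b^{n-d}\le q$, Theorem 3(c) forces $(r^*-1)d+r^*+3>n$. For $n\ge4$ this gives
$$r^*>\frac{n-2}{d+1}\ge\frac n{4d}.$$

*Upper bound for $d\ge12$.* Here $\rho\le(1+bd)b^{1-d}\le b^{-d/2}$. Taking $r=1+\lceil6n/d\rceil$ in Theorem 2(c) gives $\mathrm{cca}_{2r-1}(q)\le\sqrt{2/N}$, with $2r-1\le12n/d+3$.

*Upper bound for $d<12$.* It suffices to show that $O_b(n)$ passes resist $N-2$ queries. First take $q=7N/8$ in Section 5.3, and assume $N\ge128b^2$.

Suppose that pass $t+1$ is backward. Its masks for the first symbol are independent across the $N/b$ backward cylinders of height one. Given $\mathcal F_t$, each fraction $\varphi_a$ for $S_{t+1}$ is therefore an average of $N/b$ independent indicators, with mean at least $1/8$. By Chebyshev's inequality, all $\varphi_a$ are at least $1/16$ with probability at least $1-64b^2/N\ge1/2$.

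Apply Lemma 1(b) to pass $t+2$, and use $\|g_{t+1}\|\le\|g_t\|$. In either direction we get
$$\mathbb E\|g_{t+2}\|^2\le\big(1-16^{-b}/4\big)\,\mathbb E\|g_t\|^2 .$$
By (7), some even $r=O_b(n)$ has $\mathrm{ncpa}_r(7N/8)\to0$. With (4), this settles all $q\le7N/8$.

The remaining range uses two known results.

- **[16].** Let $N\to\infty$ through multiples of eight, and let $\mu$ be a law on the permutations of $N$ labels. Suppose that the images of a uniformly chosen set of $7N/8$ labels tend to the uniform injection in average total variation, and that the mean sign tends to zero. Then $\mu*\mu$ tends to the uniform law $U$ in total variation.
- **[17].** Suppose that every nontrivial irreducible representation of a finite group has dimension at least $D$. Then probability densities on the group satisfy $\|f_1*f_2-1\|_2\le D^{-1/2}\|f_1-1\|_2\|f_2-1\|_2$, with normalized counting measure. For the alternating group on $N\ge6$ labels, one may take $D=N-1$.

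Let $\mu$ be the law of $E_r$. Because $r$ is even, its convolution powers are the laws of $E_{2r},E_{3r},\dots$. If some pass is an odd permutation, the mean sign is zero, and [16] shows that $E_{2r}$ tends to uniform.

Otherwise $\mu$ is supported on the alternating group. Let $\mu'$ be obtained by composing with a fixed transposition with probability $1/2$. Then [16] applies to $\mu'$, and $\mu*\mu\le4\,\mu'*\mu'$. Hence $\min(\mu*\mu,4U)$ has mass $1-o(1)$. After normalization, its density on the alternating group is at most $2+o(1)$. By [17], $E_{4r}$ tends to a uniform even permutation.

A uniform even permutation cannot be distinguished from a uniform permutation with $N-2$ queries. This completes the proof. ∎

## 6 Conclusion

No choice of chaotic map can make the two-pass cipher secure. With a pseudorandom keystream, four passes give provable chosen-ciphertext security while keeping the same format and ciphertext length. For every query budget, the necessary number of passes is now known up to a constant factor.

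Three limitations remain. The pseudorandomness of the tripled maps is unproved. For $r\ge4$, the exact exponents within the intervals of Table 1 are open. Finally, our constant $C_b$ is of order $16^b$ up to a polynomial factor, although it is needed only for $q\ge N/b^{11}$.

## Appendix A: Derivation of the contraction estimate

Put $h=g\circ\pi^{-1}$ and $H(C)=\sum_{y\in C}h(y)$. Then
$$\|g'\|^2=\sum_C\frac{H(C)^2}{|C|}, \tag{A.1}$$
where $C$ runs over the maximal backward cylinders avoiding $\pi S$. For a row $R$ of depth $k$, let $\bar g_R$ and $\mathrm{Var}_R$ be the mean and variance of $g$ on $R$. Summing over these rows,
$$\sum_R\bar g_R=0,\qquad\sum_R\mathrm{Var}_R\le b^k\|g\|^2/N. \tag{A.2}$$

**Part (a).** First consider the cells of height at least $m$. Subdivide them into cylinders of height $m$. By Cauchy–Schwarz, their contribution to (A.1) is at most the sum of $H(C)^2/b^m$ over all $N/b^m$ backward cylinders of that height.

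For each such $C$, (R1) says that $H(C)$ is a sum of independent values of $g$, one from each row of depth $m$. By (A.2), $\mathbb EH(C)^2\le b^m\|g\|^2/N$. These cells therefore contribute at most $b^{-m}\|g\|^2$ in expectation.

Now take a cell of height $k<m$. By maximality, the backward cylinder of height $k+1$ containing it also contains $\pi\sigma$ for some $\sigma\in S$. The cell is therefore one of the following cylinders $C(\sigma,a)$, with $a\ne\sigma_{k+1}$. The words of $C(\sigma,a)$ agree with $\pi\sigma$ after position $k+1$. At position $k+1$ they carry the image of $a$ under the entry indexed by $\sigma_{\le k}$.

Let $R_0$ be the row of depth $k$ containing $\sigma$. The entries of this row determine $C(\sigma,a)$, and also the unique $z_a\in R_0$ mapped into it. Given these entries, the other rows contribute independent uniform words, and the means of $g$ on those rows sum to $-\bar g_{R_0}$. Thus
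$$\mathbb EH(C(\sigma,a))^2=\mathbb E\big(g(z_a)-\bar g_{R_0}\big)^2+\sum_{R\ne R_0}\mathrm{Var}_R .$$
The word $z_a$ is uniform in the row with prefix $(\sigma_{\le k},a)$. Indeed, the entries of that row are independent of those which determine $\pi\sigma$. Summing over $a$ gives
$$\sum_{a\ne\sigma_{k+1}}\mathbb EH(C(\sigma,a))^2\le b\sum_R\mathrm{Var}_R\le b^{k+1}\|g\|^2/N .$$
Divide by $b^k$, and sum over $\sigma\in S$ and $0\le k<m$. The result is $mb|S|\,\|g\|^2/N$, which proves (a).

**Part (b).** We may assume that every $\varphi_a$ is positive. The function $g'$ is constant on each backward cylinder $C$ of height one that avoids $\pi S$. Therefore
$$\|g\|^2-\|g'\|^2=\|h-g'\|^2\ge\sum_{C\cap\pi S=\emptyset}\ \frac1b\sum_{\{y,y'\}\subset C}\big(h(y)-h(y')\big)^2 .$$
There are $N/b$ cylinders of height one. By (R1), each avoids $\pi S$ with probability $\prod_a\varphi_a$. Conditionally on this, its values of $h$ are independent variables $X_a$, where $X_a$ is the value of $g$ at a uniform word outside $S$ beginning with $a$.

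Let $m_a=\mathbb EX_a$, and let $\bar m$ be the average of the $m_a$. Then
$$\sum_{\{a,a'\}}\mathbb E(X_a-X_{a'})^2=(b-1)\sum_a\mathrm{Var}X_a+b\sum_a(m_a-\bar m)^2\ge(b-1)\sum_a\mathbb E(X_a-\bar m)^2 .$$
Since $g$ has mean zero on $\Omega\setminus S$,
$$\|g\|^2\le\sum_{x\notin S}(g(x)-\bar m)^2\le\frac Nb\sum_a\mathbb E(X_a-\bar m)^2 .$$
Combining these inequalities gives
$$\|g\|^2-\mathbb E\|g'\|^2\ge\frac{b-1}{b}\prod_a\varphi_a\,\|g\|^2,$$
and (b) follows. ∎
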